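\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{tikz}

\numberwithin{equation}{section}

\newtheorem{theoremINTRO}{Theorem}
\renewcommand{\thetheoremINTRO}{\Alph{theoremINTRO}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarkINTRO}[theoremINTRO]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\nb}{\nabla}
\newcommand{\les}{\lesssim}
\newcommand{\dw}{\downarrow}
\newcommand{\board}{\draw[gray] (0,0) grid (3,3);
  \fill (0,0) circle (3pt) node[below]{$A$};
  \fill (3,0) circle (3pt) node[below]{$B$};
  \fill (0,3) circle (3pt) node[above]{$C$};}

\title{Functionals penalizing simultaneous oscillations:\\ a short proof of rigidity at the sharp exponent}
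\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldman and Merlet introduced non-convex, non-local energies on a product domain $\Om_1\times\Om_2$ and proved that a measurable function of zero energy depends on only one of its two variables. We give a short elementary proof of this theorem, based on moving three tokens on a grid. It treats all dimensions and all parameters at once, and it reaches the sharp exponent, including in the range where this exponent was only conjectured. We also give short proofs of the accompanying quantitative estimates.
\end{abstract}

\section{Introduction}

Suppose that a function $u(x_1,x_2)$ depends on just one of its variables. Then at every point and for every displacement $(z_1,z_2)$, one of the two increments
\[
u(x_1+z_1,x_2)-u(x_1,x_2),\qquad u(x_1,x_2+z_2)-u(x_1,x_2)
\]
is zero. The main theorem of Goldman and Merlet~\cite{GM1} is a converse: if a product of powers of these increments decays fast enough on average as $z\to0$, then $u$ is a function of one variable. We show that this follows from a finite combinatorial inequality, which bounds the \emph{smaller} of the two increments at a large scale by the same quantity at a small scale.

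\subsection{Setting and context}

We keep the notation of~\cite{GM1}. Let $\R^n=X_1\oplus X_2$ be an orthogonal splitting with $n_l:=\dim X_l\ge1$, and write $x=x_1+x_2$ accordingly. Let $\Om=\Om_1+\Om_2$, where each $\Om_l\subset X_l$ is non-empty, bounded, open and connected. Denote by $S(\Om)$ the set of measurable functions on $\Om$ that agree almost everywhere with a function of $x_1$ or with a function of $x_2$. For $\eps>0$, put
\[
\Om_l^\eps:=\{x_l\in X_l:\operatorname{dist}(x_l,X_l\setminus\Om_l)\ge\eps\},\qquad \Om^\eps:=\Om_1^\eps+\Om_2^\eps .
\]
Let $\rho\ge0$ be a radial function of integral $1$ supported in the unit ball, and $\rho_\eps:=\eps^{-n}\rho(\cdot/\eps)$. Given $\te_1,\te_2,p>0$, the energies of a measurable function $u:\Om\to\R$ are
\begin{equation}\label{energy}
\E_{\eps,p}(u):=\int_{\R^n}\rho_\eps(z)\int_{\Om^\eps}\frac{|u(x+z_1)-u(x)|^{\te_1}\,|u(x+z_2)-u(x)|^{\te_2}}{|z|^p}\,dx\,dz
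\end{equation}
and $\E_p(u):=\liminf_{\eps\dw0}\E_{\eps,p}(u)$. We set $\te:=\te_1+\te_2$. Since $|z|\le\eps$ in~\eqref{energy},
\begin{equation}\label{monotone}
\E_{\eps,p}(u)\le\eps^{p'-p}\,\E_{\eps,p'}(u)\qquad\text{for }p\le p'.
\end{equation}

Energies of this kind come from the work of Goldman and Runa~\cite{GR} and of Daneri and Runa~\cite{DR} on the formation of stripes, where $u$ is a characteristic function. They are non-convex relatives of the functionals used in~\cite{BBM,Brezis,DMS} to recognize constant functions.

\subsection{The vanishing energy case}

\begin{theoremINTRO}[Theorem~\ref{thm:zero}]\label{intro:zero}
Let $\te_1,\te_2>0$ and $p\ge\max(2,1+\te)$. Every measurable function $u:\Om\to\R$ with $\E_p(u)=0$ belongs to $S(\Om)$.
\end{theoremINTRO}

The main theorem of Goldman and Merlet~\cite[Theorem~9]{GM1} is this statement\footnote{We use the numbering of the arXiv version of May 2019. Its Theorems 9, 17 and 18 are cited in~\cite{GM2} as Theorems I, R and S.} for
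\[
p=\begin{cases}
2&\text{if }\te\le1,\\
1+\te&\text{if }\te\ge1\text{ and }\min(\te_1,\te_2)\le1,\\
\min(\te_1,\te_2)+\te&\text{if }\te_1,\te_2>1.
\end{cases}
\]
Theorem~\ref{intro:zero} contains all three cases. In the third, it lowers the exponent to the value $1+\te$ conjectured in~\cite[Remark~10]{GM1}.

\begin{remarkINTRO}
The two examples of~\cite[Propositions~6 and~7]{GM1} show that no smaller exponent works. Assume $0\in\Om$ and let $\xi_l$ be a Cartesian coordinate of $x_l$. For the ``roof'' $\min(\xi_1,\xi_2)$, the numerator in~\eqref{energy} is at most $|z|^\te$ and vanishes unless $|\xi_1-\xi_2|\le|z|$, so $\E_{1+\te}$ is finite. For the ``corner'' $\mathbf 1_{\{\xi_1>0,\,\xi_2>0\}}$, it is at most $1$ and vanishes unless $|\xi_1|,|\xi_2|\le|z|$, so $\E_2$ is finite. By~\eqref{monotone}, one of the two has zero energy if $p<\max(2,1+\te)$.
\end{remarkINTRO}

The only earlier proof that we know for general functions is the one in~\cite{GM1}. It selects good frames by averaging over $SO(X_1)\times SO(X_2)$ and then estimates the distribution $\nb_1\nb_2u$ in each of the three ranges of parameters. For $\te>1$ this involves a nonlinear function of the difference quotients, which is then linearized away from the origin. One obtains $u=u_1(x_1)+u_2(x_2)$, and a second use of the energy shows that one summand is constant.

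None of these steps is needed here, and we never differentiate $u$. We work with
\begin{equation}\label{defm}
m(x,z):=\min\big(|u(x+z_1)-u(x)|,\ |u(x+z_2)-u(x)|\big).
\end{equation}
The numerator in~\eqref{energy} is at least $m(x,z)^\te$, and this is all that we use about it. Lemma~\ref{lem:grid} bounds $m(x,Nz)$ by a sum of at most $4N$ values of $m$ at scale $|z|$. As a result, the average $f(r)$ of $m^\te$ at scale $r$ satisfies
\[
f(Nr)\le C\,N^{\max(2,1+\te)}f(r).
\]
Zero energy therefore forces $m$ to vanish at finite scales, and Fubini's theorem applies.

Passing from small to large scales by subdividing an increment is a classical device for ordinary difference quotients; see~\cite{BBM} and~\cite[Lemma~7.1]{Brasseur}. What we add is Lemma~\ref{lem:grid}, which makes the device available for the non-convex quantity~\eqref{defm}. Its alternative between a horizontal and a vertical connection is reminiscent of the Hex theorem~\cite{Gale}, which we do not use.

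\subsection{Distance to $S(\Om)$}

For $\te\le1$, Goldman and Merlet also prove two quantitative forms of their theorem~\cite[Theorems~17 and~18]{GM1}. Subdivision gives these as well.

\begin{theoremINTRO}[Theorems~\ref{thm:plane} and~\ref{thm:higher}]\label{intro:quant}
Let $\te\le1$, $\|u\|_\infty\le1$ and $\E_2(u)<\infty$.
\begin{itemize}
\item[(i)] If $n_1=n_2=1$, there is $\bar u\in S(\Om)$ with $u-\bar u\in BV(\Om)$ and
\[
\|u-\bar u\|_\infty+|\nb(u-\bar u)|(\Om)\les\E_2(u).
\]
\item[(ii)] If $\hat n:=\max(n_1,n_2)\ge2$ and $\Om_1,\Om_2$ are extension domains, there is a bounded $\bar u\in S(\Om)$ with
\[
\|u-\bar u\|_{L^{\hat n/(\hat n-1)}(\Om)}\les\E_2(u)+\E_2(u)^{1/2}.
\]
\end{itemize}
\end{theoremINTRO}

In~\cite{GM1}, the bound in~(i) has the additional term $\E_2(u)^{1/2}$. We do not study the distribution $\nb_1\nb_2u$ itself; for estimates on it and for its structure, see~\cite{GM1,GM2}.

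\subsection{Conventions and notation}

We work with Borel representatives and extend $u$ by $0$ outside $\Om$. An \emph{admissible ball} is an open ball $Q_l\subset X_l$ whose closure lies in $\Om_l$, and a \emph{box} is a sum $Q=Q_1+Q_2$ of admissible balls. The symbol $\fint$ denotes a mean value; on spheres, it is taken with respect to the uniform measure. We write $a_+:=\max(a,0)$, and $a\les b$ if $a\le Cb$ with $C=C(\te_1,\te_2,\Om_1,\Om_2)$.

\subsection{Outline of the paper}

Section~\ref{S2} contains the whole proof of Theorem~\ref{intro:zero}. Section~\ref{S3}, which is independent of it, proves Theorem~\ref{intro:quant}.

\section{Functions of zero energy}\label{S2}

We begin with the discrete inequality.

\begin{lemma}\label{lem:grid}
Let $x,z\in\R^n$, let $N\ge1$ be an integer, and let $u$ be a real function on the grid $G:=\{x+iz_1+jz_2: i,j=0,\dots,N\}$. Set $Z:=\{z_1+z_2,\,-z_1+z_2,\,z_1-z_2\}$. Then
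\begin{equation}\label{grid}
m(x,Nz)^\te\le(4N)^{(\te-1)_+}\sum_{\zeta\in Z}\ \sum_{y\in G\cap(G-\zeta)}m(y,\zeta)^\te .
\end{equation}
\end{lemma}

\begin{proof}
If $z_1=0$ or $z_2=0$, the left-hand side is zero. Otherwise, think of $z_1$ as one step east and of $z_2$ as one step north. Place tokens $A$, $B$, $C$ at $x$, $x+Nz_1$, $x+Nz_2$. They will always occupy the south-west, south-east and north-west corners of a rectangle of the grid.

While the rectangle has positive width and height, each token has two possible steps along its sides. Call \emph{cheap} the one across which $u$ changes less in absolute value (the horizontal one in case of a tie), and call this absolute change its \emph{cost}. For a token at $y$ the cost is $m(y,\zeta)$, where $\zeta=z_1+z_2$ for $A$, $\zeta=-z_1+z_2$ for $B$, and $\zeta=z_1-z_2$ for $C$. In each case $y+\zeta\in G$. Make the first of the following moves that applies, and repeat (see Figure~\ref{fig}).
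\begin{enumerate}
\item If the cheap step of $B$ is west, $B$ takes it.
\item If the cheap step of $C$ is south, $C$ takes it.
\item Otherwise the cheap step of $B$ is north and that of $C$ is east. The cheap step of $A$ is north or east, so it agrees with that of $B$ or with that of $C$. The two tokens that agree take their cheap steps together.
\end{enumerate}

Each move removes one row or one column from the rectangle. Hence, after at most $2N$ moves, $A$ meets $B$ or $C$. By the triangle inequality along the paths of the two tokens that meet, $m(x,Nz)$ is at most the total cost of all the steps taken. There are at most $4N$ steps. They correspond to distinct pairs $(y,\zeta)$, because no token returns to a point that it has left. The inequality $(a_1+\dots+a_K)^\te\le K^{(\te-1)_+}(a_1^\te+\dots+a_K^\te)$ now gives~\eqref{grid}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62,>=stealth]
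\begin{scope}
\fill[gray!25] (2,0) rectangle (3,3); \board
\draw[->,ultra thick] (3,0)--(2,0);
\node at (1.5,-1.4) {move 1};
\end{scope}
\begin{scope}[xshift=5.2cm]
\fill[gray!25] (0,2) rectangle (3,3); \board
\draw[->,ultra thick] (0,3)--(0,2);
\node at (1.5,-1.4) {move 2};
\end{scope}
\begin{scope}[xshift=10.4cm]
\fill[gray!25] (0,0) rectangle (3,1); \board
\draw[->,ultra thick] (0,0)--(0,1);
\draw[->,ultra thick] (3,0)--(3,1);
\node at (1.5,-1.4) {move 3};
\end{scope}
\begin{scope}[xshift=15.6cm]
\fill[gray!25] (0,0) rectangle (1,3); \board
\draw[->,ultra thick] (0,0)--(1,0);
\draw[->,ultra thick] (0,3)--(1,3);
\node at (1.5,-1.4) {move 3};
\end{scope}
\end{tikzpicture}
\caption{\label{fig}The possible moves. The shaded strip is removed.}
\end{figure}

\begin{theorem}[Theorem~\ref{intro:zero}]\label{thm:zero}
If $p\ge\max(2,1+\te)$ and $u$ is measurable with $\E_p(u)=0$, then $u\in S(\Om)$.
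\end{theorem}

\begin{proof}
By~\eqref{monotone} we may take $p=\max(2,1+\te)=2+(\te-1)_+$. As in~\cite[Remark~2]{GM1}, we may replace $u$ by $\arctan u$ and so assume that $u$ is bounded, since $\arctan$ is injective and $1$-Lipschitz.

\medskip
\textit{Step 1: $m$ vanishes in every box.} Fix a box $Q$ and define
\[
F(z):=\int_{Q\cap(Q-z)}m(x,z)^\te\,dx,\qquad f(r):=\fint_{|z|=r}F .
\]
These functions are continuous, because $u$ is bounded and translations are continuous in measure. If $x$ and $x+Nz$ lie in $Q$, then so does the grid $G$, by convexity of $Q_1$ and $Q_2$. Integrate~\eqref{grid} over these $x$. For each $\zeta$ the inner sum has $N^2$ terms, and after a translation each has integral at most $F(\zeta)$. Thus
\[
F(Nz)\le4^{p-2}N^p\,\big[F(z_1+z_2)+F(-z_1+z_2)+F(z_1-z_2)\big],
\]
and averaging over $|z|=r$ gives
\begin{equation}\label{scaling}
f(Nr)\le3\cdot4^{p-2}N^pf(r).
\end{equation}
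For small $\eps$ we have $Q\subset\Om^\eps$. Since $\rho_\eps$ is a radial probability density,
\[
\E_{\eps,p}(u)\ge\int_{\R^n}\rho_\eps(z)\frac{f(|z|)}{|z|^p}\,dz\ge\inf_{0<r<\eps}\frac{f(r)}{r^p}.
\]
So there are radii $r_k\to0$ with $f(r_k)/r_k^p\to0$. Given $t>0$, apply~\eqref{scaling} with $r=r_k$ and $N=\lceil t/r_k\rceil$. In the limit we get $f(t)=0$. Hence
\begin{equation}\label{vanish}
\int_Q\int_Q m(x,y-x)^\te\,dy\,dx=\int_{\R^n}F(z)\,dz=0.
\end{equation}

\textit{Step 2: $u\in S(Q)$ for every box $Q$.} Let $T_1$ be the set of $x_1\in Q_1$ for which $u(x_1+\cdot)$ is not almost everywhere constant on $Q_2$, and define $T_2\subset Q_2$ symmetrically. For $x\in T_1+T_2$, the set $\{y\in Q:m(x,y-x)>0\}$ is a product of two sets of positive measure. By~\eqref{vanish}, $T_1+T_2$ is therefore negligible. So $T_1$ or $T_2$ is negligible, which means that $u\in S(Q)$.

\medskip
\textit{Step 3: from boxes to $\Om$.} Say that a box has type $l$ if on it $u$ is a non-constant function of $x_l$, up to a negligible set. Suppose that $Q_1+Q_2$ has type~1. If an admissible ball $Q_2'$ meets $Q_2$, then $u$ is not a function of $x_2$ on $Q_1+(Q_2\cap Q_2')$, so $Q_1+Q_2'$ has type~1 by Step~2. As $\Om_2$ is connected, chains of overlapping balls extend this conclusion to every admissible $Q_2'$. Symmetrically, if some box $Q_1'+Q_2'$ had type~2, then $Q_1+Q_2'$ would also have type~2, which is impossible.

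One of the two types, say type~2, therefore never occurs. Then $u$ is a function of $x_1$ on each box $Q_1+Q_2$, and the same chains show that this function does not depend on $Q_2$. Countably many boxes cover $\Om$, so $u\in S(\Om)$.
\end{proof}

\section{Quantitative estimates for the distance to $S(\Om)$}\label{S3}

In this section $\te\le1$, $|u|\le1$ and $E:=\E_2(u)<\infty$. We no longer need to count steps, and the tokens can be replaced by a triangle inequality. To the rectangle with vertices $x$, $y_1+x_2$, $x_1+y_2$, $y$ we attach
\begin{align*}
h(x,y)&:=|u(y_1+x_2)-u(x)|+|u(y)-u(x_1+y_2)|,\\
v(x,y)&:=|u(x_1+y_2)-u(x)|+|u(y)-u(y_1+x_2)|,
\end{align*}
and $\delta:=\min(h,v)$. Clearly
\begin{equation}\label{mixed}
m(x,y-x)\le\delta(x,y),\qquad |u(x)-u(y_1+x_2)-u(x_1+y_2)+u(y)|\le\delta(x,y).
\end{equation}
The second inequality is the basic observation of~\cite{GM1}, where the four corners of the rectangle are also exchanged by reflections, as they are below. For $r>0$ and a Borel function $d\ge0$ on $\Om_l\times\Om_l$, let
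\[
I^l_r\,d:=\frac1r\fint_{\{z_l\in X_l:\,|z_l|=r\}}\int_{\Om_l^{2r}}d(x_l,x_l+z_l)\,dx_l\,dz_l .
\]
When applied to $\delta$, the operator $I^l_r$ acts on the variables $(x_l,y_l)$. We shall use twice that, for non-negative numbers,
\begin{equation}\label{minsum}
\min\Big(\sum_i\alpha_i,\sum_j\beta_j\Big)\le\sum_{i,j}\min(\alpha_i,\beta_j).
\end{equation}
This holds because the minimum is subadditive in each argument.

\begin{lemma}\label{lem:delta}
(i) The function $\delta$ is a pseudo-distance in $(x_1,y_1)$ for fixed $(x_2,y_2)$, and vice versa.

(ii) For all $s,t>0$ we have $I^1_sI^2_t\,\delta\les E$.
\end{lemma}

\begin{proof}
(i) Fix $x_2,y_2$ and let $g(a):=|u(a+y_2)-u(a+x_2)|$ for $a\in X_1$. Then $h$ is a pseudo-distance on $X_1$, $|g(a)-g(b)|\le h(a,b)$, and $v(a,b)=g(a)+g(b)$. So $h(a,c)\le h(a,b)+h(b,c)$, while $v(a,c)$ is bounded by each of
\[
h(a,b)+v(b,c),\qquad v(a,b)+h(b,c),\qquad v(a,b)+v(b,c).
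\]
In all four cases $\delta(a,c)\le\delta(a,b)+\delta(b,c)$. The other variable is symmetric.

(ii) By~\eqref{minsum},
\[
\delta(x,x+z)\le m(x,z)+m(x+z_1,z_2-z_1)+m(x+z_2,z_1-z_2)+m(x+z,-z).
\]
Set $H_\eps(z):=\int_{\Om^{2\eps}}\delta(x,x+z)\,dx$. Since $m\le2m^\te$, translating $x$ and reflecting $z$ gives
\[
\int_{\R^n}\frac{H_\eps(z)}{|z_1||z_2|}\ \frac{|z_1||z_2|}{|z|^2}\rho_\eps(z)\,dz\le8\,\E_{\eps,2}(u).
\]
The weight $|z_1||z_2||z|^{-2}\rho_\eps(z)$ depends only on $|z_1|$ and $|z_2|$, and its integral is a positive constant depending only on $n_1,n_2$. Hence there are $\eps_k\dw0$ and $s_k,t_k\in(0,\eps_k)$ such that the mean $\overline H_k$ of $H_{\eps_k}$ over $\Gamma_k:=\{|z_1|=s_k,\,|z_2|=t_k\}$ satisfies $\limsup_k\overline H_k/(s_kt_k)\les E$.

Let $M:=\lfloor s/s_k\rfloor$, $N:=\lfloor t/t_k\rfloor$ and $z\in\Gamma_k$. By~(i), with $x^{ij}:=x+iz_1+jz_2$,
\[
\delta(x,x+Mz_1+Nz_2)\le\sum_{i=0}^{M-1}\sum_{j=0}^{N-1}\delta(x^{ij},x^{ij}+z).
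\]
Integrate over $x\in\Om_1^{2s}+\Om_2^{2t}$ and average over $z\in\Gamma_k$. For large $k$ all the $x^{ij}$ lie in $\Om^{2\eps_k}$, so the right-hand side is at most $MN\overline H_k\le st\,\overline H_k/(s_kt_k)$. The left-hand side tends to $st\,I^1_sI^2_t\delta$, by continuity of translations in $L^1$.
\end{proof}

We treat the plane first. The numbers $\alpha_i,\beta_j$ below are discrete relatives of the functions $\psi_1,\psi_2$ in the proof of~\cite[Theorem~4.1]{GM1}.

\begin{theorem}[Theorem~\ref{intro:quant}\,(i)]\label{thm:plane}
If $n_1=n_2=1$, there is $\bar u\in S(\Om)$ with $\|u-\bar u\|_\infty+|\nb(u-\bar u)|(\Om)\les E$.
\end{theorem}

\begin{proof}
\textit{Step 1: sampling.} For small $r>0$ and $a\in[0,r)^2$, let $u^r$ be the function equal to $u(y)$ on $y+[0,r)^2$ for each $y\in a+r\Z^2$. Set
\[
G:=(a+r\Z^2)\cap\Om^{2r},\qquad \Sigma:=\sum_{y\in G}\delta\big(y,y+(r,r)\big).
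\]
The mean of $\Sigma$ with respect to $a$ is at most $4I^1_rI^2_r\delta\les E$. The mean of $\|u^r-u\|_{L^1}$ is $\fint_{[0,r)^2}\|u(\cdot-b)-u\|_{L^1}\,db$, which tends to $0$ with $r$. By Markov's inequality we can choose $a=a(r)$ so that both quantities are at most three times their means.

\medskip
\textit{Step 2: the estimate on the grid.} Since $\Om$ is a rectangle, $G$ is a rectangular grid. Index its points by $(i,j)$, starting from $(0,0)$. Let $u_{i,j}$ be the values of $u$ at these points and $\delta_{i,j}$ the values of $\delta$ on the cells, so that $\sum\delta_{i,j}\le\Sigma$. Put
\[
\alpha_i:=\min_j|u_{i+1,j}-u_{i,j}|,\qquad\beta_j:=\min_i|u_{i,j+1}-u_{i,j}|.
\]
As $\min(\alpha_i,\beta_j)\le\delta_{i,j}$, inequality~\eqref{minsum} gives $\sum\alpha_i\le\Sigma$ or $\sum\beta_j\le\Sigma$. By symmetry, assume the former along a sequence $r\to0$. Let $g_{i,j}:=u_{i,j}-u_{0,j}$. Summing the second inequality of~\eqref{mixed} along a column and along a row, we find
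\[
|g_{i+1,j}-g_{i,j}|\le\alpha_i+\sum_{j'}\delta_{i,j'},\qquad |g_{i,j+1}-g_{i,j}|\le\sum_{i'}\delta_{i',j}.
\]
So $g$ has variation at most $2\Sigma$ along each grid line, and $|g_{i,j}|\le2\Sigma$ because $g_{0,j}=0$.

\medskip
\textit{Step 3: the limit.} In the interior of $\Om^{3r}$, the step function $g^r$ with values $g_{i,j}$ has supremum norm and total variation $\les\Sigma\les E$, and $u^r-g^r$ depends only on $x_2$. By compactness and lower semicontinuity in $BV$, a subsequence of $g^r$ converges in $L^1_{loc}(\Om)$ to some $g$ with $\|g\|_\infty+|\nb g|(\Om)\les E$. Then $\bar u:=u-g$ depends only on $x_2$.
\end{proof}

Now let $\hat n\ge2$ and $q:=\hat n/(\hat n-1)$, and let $\Om_1,\Om_2$ be extension domains. We use the Sobolev--Poincar\'e inequality on bounded connected extension domains~\cite[Section~3.4]{AFP}. Since $n_l\le\hat n$, it gives
\begin{equation}\label{sobolev}
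\Big\|g-\fint_{\Om_l}g\Big\|_{L^q(\Om_l)}\les|\nb g|(\Om_l)\qquad\text{for }g\in BV(\Om_l).
\end{equation}
We transfer it to pseudo-distances through distance functions, as is customary for maps with values in metric spaces~\cite{Ambrosio}. Fix $R>0$ and balls $Q_l\subset\Om_l^{2R}$ of diameter $R$, and define
\[
J^l_k:=I^l_{1/k}+\int_0^RI^l_r\,dr\qquad\text{for }k\ge1.
\]

\begin{lemma}\label{lem:sobolev}
Every bounded Borel pseudo-distance $d$ on $\Om_l$ satisfies
\[
\|d\|_{L^q(\Om_l\times\Om_l)}\les\liminf_{k\to\infty}J^l_k\,d .
\]
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite, and let $g(a):=\fint_{Q_l}d(a,b)\,db$. Then
\[
|g(a)-g(a')|\le d(a,a')\le g(a)+g(a').
\]
For each unit vector $\sigma\in X_l$, the difference quotients of $g$ in the direction $\sigma$ converge to $\partial_\sigma g$ as distributions. Hence
\[
|\partial_\sigma g|(\Om_l)\le\liminf_{k\to\infty}\,k\int_{\Om_l^{2/k}}d(a,a+\sigma/k)\,da .
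\]
Averaging in $\sigma$ and using Fatou's lemma, we get $|\nb g|(\Om_l)\les\liminf_kI^l_{1/k}d$. Polar coordinates give $\int_{Q_l}g\les\int_0^RI^l_rd\,dr$. Finally, by~\eqref{sobolev},
\[
\|d\|_{L^q}\les\|g\|_{L^q}\les|\nb g|(\Om_l)+\int_{Q_l}g .\qedhere
\]
\end{proof}

\begin{theorem}[Theorem~\ref{intro:quant}\,(ii)]\label{thm:higher}
Under these assumptions, there is a bounded $\bar u\in S(\Om)$ with $\|u-\bar u\|_{L^q(\Om)}\les E+E^{1/2}$.
\end{theorem}

\begin{proof}
\textit{Step 1: a bound on $\delta$.} By Lemma~\ref{lem:delta}\,(i) and Minkowski's inequality, the $L^q(\Om_2\times\Om_2)$ norm of $\delta$ is a pseudo-distance in $(x_1,y_1)$. Apply Lemma~\ref{lem:sobolev} to it, and then to $\delta$ in the variables $(x_2,y_2)$. Each $J^1_j$ is integration against a positive measure, so Fatou's lemma and Lemma~\ref{lem:delta}\,(ii) yield
\begin{equation}\label{deltaq}
\|\delta\|_{L^q(\Om\times\Om)}\les\liminf_{j}J^1_j\Big(\liminf_kJ^2_k\,\delta\Big)\le\liminf_j\,\liminf_k\,J^1_jJ^2_k\,\delta\les E.
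\end{equation}

\textit{Step 2: conclusion.} As in~\cite[Proposition~4.2]{GM1}, write $u=u_1(x_1)+u_2(x_2)-c+w$, where
\[
u_1(x_1):=\fint_{\Om_2}u(x_1+\cdot),\qquad u_2(x_2):=\fint_{\Om_1}u(\cdot+x_2),\qquad c:=\fint_\Om u .
\]
Then $w(x)$ is the mean over $y\in\Om$ of the alternating sum in~\eqref{mixed}, so $\|w\|_{L^q}\les E$ by~\eqref{deltaq}. Let $d_l(x_l,y_l):=|u_l(y_l)-u_l(x_l)|\le2$. By the first inequality of~\eqref{mixed},
\[
\tfrac12\,d_1d_2\le\min(d_1,d_2)\le\delta(x,y)+|w(x)|+|w(y_1+x_2)|+|w(x_1+y_2)|.
\]
Taking $L^q(\Om\times\Om)$ norms gives $\|d_1\|_{L^q}\|d_2\|_{L^q}\les E$. One factor, say the first, is thus $\les E^{1/2}$, and Jensen's inequality gives $\|u_1-c\|_{L^q}\les E^{1/2}$. Since $u-u_2=(u_1-c)+w$, we may take $\bar u:=u_2$.
\end{proof}

\end{document}
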